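\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\DD}{\mathcal{D}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title[Unramified covers and cyclotomic class fields]{Unramified covers of arithmetic varieties and cyclotomic class fields}
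\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11R33; Secondary 11R18, 14C15, 14L30.}
\keywords{Unramified covers, cyclotomic class groups, cubic structures, Godeaux hypersurfaces.}

\begin{abstract}
An unramified $\Z/p$-cover of a projective scheme of relative dimension $d$ over $\Z$ determines an unramified extension of $\Q(\zeta_p)$. Pappas conjectured that for $p>d+1$ these extensions generate the dual of the $(-d)$-th eigenspace of the class group modulo $p$. We will show that this is true, and that every element is realized by a single cover. We will also determine which extensions occur in every dimension $d$. For an irregular prime the answer in large dimensions differs from the conjectured one.
\end{abstract}
\maketitle

\section{Introduction}

Let $p$ be an odd prime, $G$ a cyclic group of order $p$ and $\zeta$ a primitive $p$-th root of unity. By a \emph{torsor of dimension $d$} over a ring of integers $\OO$ we mean a $G$-torsor $X\to Y$, where $Y$ is projective and flat over $\OO$ with generic fiber of pure dimension $d$. In other words, the cover is unramified everywhere, including in characteristic $p$.

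For a torsor over $\Z$, Chinburg \cite{Chi94} showed that $R\Gamma(X,\OO_X)$ is a perfect complex of $\Z G$-modules. Its class $\bar\chi(\OO_X)$ in $\widetilde{K_0}\Z G$ is the obstruction to representing it by a bounded complex of finitely generated free modules. This is the higher dimensional form of the normal integral basis problem. The class vanishes for $d=0$ by work of Taylor \cite{Tay81} and for $d=1$ by work of Pappas \cite{Pap98}.

The group $\widetilde{K_0}\Z G$ is isomorphic to the ideal class group $C$ of $\Q(\zeta)$. We use a superscript $(i)$ for the eigenspace on which the automorphism $\zeta\mapsto\zeta^a$ acts by $a^i$, and we write
$$R^{(i)}\colon \Hom\big((C/p)^{(1-i)},\Z/p\big)\longrightarrow C^{(i)}$$
for the classical reflection homomorphisms. In higher dimensions Pappas found that $\bar\chi(\OO_X)$ is governed by finer invariants of the cover.

\begin{theorem}[Pappas, \cite{Pap03}, Section 1]\label{pappasformula}
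Let $X\to Y$ be a torsor of dimension $d$ over $\Z$, with $p>d+1$. There are canonical elements $t_i(X/Y)\in\Hom((C/p)^{(1-i)},\Z/p)$ for $1\le i\le d+1$ such that
$$\bar\chi(\OO_X)=\sum_{i=1}^{d+1}R^{(i)}\big(t_i(X/Y)\big).$$
\end{theorem}

By class field theory each $t_i(X/Y)$ is an unramified extension of $\Q(\zeta)$ of degree $1$ or $p$. This raises the question of which extensions are obtained in this way. Pappas proposed the following answer, which he views as a refined inverse Galois problem in higher dimensions.

\begin{conjecture}[Pappas, \cite{Pap03}, Section 1]\label{conj}
Let $p>d+1$. The elements $t_{d+1}(X/Y)$, with $X\to Y$ ranging over all torsors of dimension $d$ over $\Z$, generate $\Hom((C/p)^{(-d)},\Z/p)$.
\end{conjecture}

Torsors of every dimension exist by an arithmetic version of the construction of Godeaux and Serre, see \cite{Ser58} and the appendix of \cite{Pap03}. We know of no earlier example over $\Z$ for which $t_{d+1}$ was shown to be non-zero. The first result of this paper is the following.

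\begin{theorem}[See Section \ref{overZ}]\label{mainA}
Conjecture \ref{conj} is true. More precisely, let $1\le d\le p-2$. Then every element of $\Hom((C/p)^{(-d)},\Z/p)$ is equal to $t_{d+1}(X/Y)$ for a torsor of dimension $d$ over $\Z$ with $Y_\Q$ smooth and geometrically connected.
\end{theorem}

For $d=0$ the group in question is zero, so there is nothing to prove.

The second result removes the restriction on $d$ and allows any number field $k$. Put $F=k\otimes_\Q\Q(\zeta)$. The top invariant of a torsor over $\OO_k$ can be written as a Kummer class $\tau(X/Y)\in F^\times/F^{\times p}$, which we define in Section \ref{zerocycles} for all $d$. For $m\ge1$ define
$$\Sigma_m=\big\{[u]\in F^\times/F^{\times p}\ \big|\ (u)\text{ is the $p^m$-th power of an ideal, and }u\in (F\otimes\Q_p)^{\times p^m}\big\}.$$
The conditions are imposed on some representative $u$. These groups form a decreasing filtration, and $\Sigma_1$ classifies the unramified $\Z/p$-extensions of $F$ that are split above $p$.

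\begin{theorem}\label{mainB}
Let $d\ge1$ and $m=\lceil (d+1)/(p-1)\rceil$. Let $T_d$ be the set of all classes $\tau(X/Y)$ of torsors of dimension $d$ over $\OO_k$. If $k=\Q$, or if $p-1$ does not divide $d$, then
$$T_d=\Sigma_m^{(d+1)}.$$
In the remaining case $\Sigma_m^{(d+1)}\subset T_d\subset\Sigma_{m-1}^{(d+1)}$. Every element of $\Sigma_m^{(d+1)}$ is realized with $Y_k$ smooth and geometrically connected.
\end{theorem}

The range $p>d+1$ of the conjecture is exactly the range in which $m=1$. Beyond it there are new obstructions, and over $\Z$ they eventually exclude every non-zero class (Corollary \ref{larged}). For example, for $p=37$ a torsor over $\Z$ with non-zero invariant exists in dimension $31$ and in no other dimension.

The covers are obtained by patching. Away from $p$ we use a Fermat hypersurface twisted by $u$, and at $p$ we use a norm form. Both are rescaled by local roots of $u$, after which they lie in one affine space of equations on which the invariant is constant. Strong approximation then gives a single equation that is suitable at all places.

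\section{Preliminaries}

Section \ref{zerocycles} defines $\tau$. Section \ref{cubic} compares it with $t_{d+1}$ and proves the upper bound in Theorem \ref{mainB}, using a lemma from Appendix \ref{appendix}. The lower bound is proved in Sections \ref{godeaux} and \ref{realization}, which do not depend on Section \ref{cubic}. Section \ref{overZ} specializes to $k=\Q$.

Throughout, $\sigma$ is a generator of $G$, $k$ is a number field with ring of integers $\OO$, and $F=k\otimes\Q(\zeta)$. The algebra $F$ is a product of number fields, and all constructions over $F$ are made factor by factor. For $a\in\Fp^\times$ let $\gamma_a$ be the $k$-automorphism of $F$ with $\gamma_a(\zeta)=\zeta^a$, and let $\Delta$ be the group of all $\gamma_a$. For a finite place $v$ of $k$ we put $F_v=k_v\otimes\Q(\zeta)$. Groups of the form $E^\times/E^{\times p}$ are written additively, and $[u]$ is the class of $u$.

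Suppose $k=\Q$. The prime $(1-\zeta)$ is principal, so it splits in every unramified abelian extension of $\Q(\zeta)$. Hence $\Sigma_1$ is the Kummer group of the maximal unramified abelian extension of exponent $p$. Kummer theory and class field theory give a $\Delta$-equivariant isomorphism $\Sigma_1\cong\Hom(C/p,\mu_p)$, and therefore
\begin{equation}\label{kummer}
\Sigma_1^{(d+1)}\cong\Hom\big((C/p)^{(-d)},\Z/p\big).
\end{equation}
See \cite{Was97}, Section 10.2. For cycles and Chern classes we refer to \cite{Ful98}.

\section{Zero-cycles and the invariant $\tau$}\label{zerocycles}

The construction of this section is the cohomological Abel-Jacobi map of Bloch and of Colliot-Th\'el\`ene and Sansuc. Its relation with $t_{d+1}$ is due to Pappas, \cite{Pap03}, Section 10.

Let $E$ be a field containing $\Q(\zeta)$ and let $X\to Y$ be a $G$-torsor with $Y$ projective over $E$. The functions $\varphi$ on $X$ with $\sigma\varphi=\zeta\varphi$ form a line bundle $\LL$ on $Y$. Those with $\sigma\varphi=\zeta^a\varphi$ form $\LL^{\otimes a}$. For a closed point $y$ of $Y$ choose a local generator $\varphi$ of $\LL$ and put
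$$\rho(y)=\big[N_{E(y)/E}\,\varphi^p(y)\big]\in E^\times/E^{\times p}.$$
This does not depend on $\varphi$. We extend $\rho$ linearly to zero-cycles. It is compatible with pushforward along a projective morphism $Y'\to Y$, if $Y'$ is given the pulled back torsor.

\begin{lemma}
The map $\rho$ factors through $\CH_0(Y)$.
\end{lemma}

\begin{proof}
By compatibility with pushforward it is enough to show $\rho(\dv h)=0$ for a non-zero rational function $h$ on a normal integral projective curve. Choose a rational section $\varphi$ of $\LL$ whose divisor $D$ is disjoint from $\dv h$. The rational function $\varphi^p$ has divisor $pD$. Weil reciprocity gives $\varphi^p(\dv h)=h(D)^p$.
\end{proof}

\begin{definition}
For a cycle $Z$ of dimension $e$ on $Y$ define
$$\tau(Z)=\rho\big(c_1(\LL)^e\cap Z\big).$$
We identify cycles on $Y$ with $G$-invariant cycles on $X$. For a torsor of dimension $d$ over $\OO$ define $\tau(X/Y)=\tau([Y_F])\in F^\times/F^{\times p}$.
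\end{definition}

Thus $\tau$ is a homomorphism on $\CH_e(Y)$ which vanishes on $p\CH_e(Y)$. By the projection formula it is compatible with pushforward.

\begin{lemma}\label{taubasic}
\leavevmode
\begin{enumerate}
\item Let $X$ be reduced of pure dimension at least $1$ over $E$. Let $\varphi$ be a rational function on $X$, non-zero on every component, with $\sigma\varphi=\zeta^a\varphi$. Then $\tau(\dv\varphi)=a\,\tau([X])$.
\item For a torsor of dimension $d$ over $\OO$ we have $\gamma_a\tau(X/Y)=a^{d+1}\tau(X/Y)$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (1) the function $\varphi$ is a rational section of $\LL^{\otimes a}$, so its divisor represents $a\,c_1(\LL)\cap[Y]$. For (2), note that $\gamma_a$ carries $\LL$ to $\LL^{\otimes a}$. Replacing $\LL$ by $\LL^{\otimes a}$ multiplies $\rho$ by $a$ and $c_1(\LL)^d$ by $a^d$.
\end{proof}

\section{Cubic structures and the groups $\Sigma_m$}\label{cubic}

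\subsection{The determinant of cohomology}

Let $\DD$ be a line bundle on a commutative group scheme $H$, written multiplicatively. For an element $\xi=\sum n_h(h)$ of the group ring of the points of $H$ write $\DD(\xi)=\bigotimes (h^*\DD)^{\otimes n_h}$. Define a line bundle on $H^n$ by
$$\Theta_n(h_1,\dots,h_n)=\DD\Big(\prod_{i=1}^n\big((h_i)-(1)\big)\Big).$$
If $c$ is a generator of $\Theta_n$, then
$$\partial c(h_0,h_1,h_2,\dots,h_n)=\frac{c(h_0h_1,h_2,\dots,h_n)}{c(h_0,h_2,\dots,h_n)\,c(h_1,h_2,\dots,h_n)}$$
is a generator of $\Theta_{n+1}$.

\begin{definition}
An \emph{$n$-cubic structure} on $\DD$ is a generator $c$ of $\Theta_n$ which equals $1$ whenever some $h_i$ is $1$, and such that $c$ and $\partial c$ are symmetric.
\end{definition}

For symmetric $c$, the symmetry of $\partial c$ is the usual $2$-cocycle condition in the first two variables. We will use the following result.

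\begin{theorem}[Ducrot, \cite{Duc05}, Theorem 4.2 and Section 5; see also \cite{Pap03}, Section 9]\label{ducrot}
Let $Y$ be projective and flat of relative dimension $d$ over a noetherian base. For line bundles $\MM_0,\dots,\MM_{d+1}$ on $Y$ there are canonical trivializations of
$$\det R\Gamma\Big(Y,\bigotimes_{i=0}^{d+1}(\MM_i-\OO_Y)\Big)^{\otimes2}$$
which are compatible with base change and satisfy the axioms of a $(d+2)$-cubic structure. They make the analogous expression in $d+1$ line bundles multiplicative in each variable. This multiplicative functor is the square of the intersection bundle $\langle\MM_0,\dots,\MM_d\rangle$. The intersection bundle is the norm if $d=0$, and it is computed by restriction to $D$ if $\MM_d=\OO_Y(D)$ for a relative effective Cartier divisor $D$.
\end{theorem}

For the rest of this section fix a torsor of dimension $d\ge1$ over $\OO$ and a factor $E$ of $F$, and extend scalars to $\OO_E$. Let $H=\Spec\OO_E[G]\cong\mu_p$ be the Cartier dual of $G$. The direct image of $\OO_X$ is an invertible $\OO_Y[G]$-module, that is, a line bundle $\mathcal P$ on $Y\times H$, and $h\mapsto\mathcal P_h$ is multiplicative. Let $\chi\in H(\OO_E)$ be the character corresponding to $\LL$. By Theorem \ref{ducrot} the line bundle
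$$\DD=\det R\Gamma(Y,\mathcal P)^{\otimes2}$$
on $H$ has a $(d+2)$-cubic structure $c$.

Let $I$ be the augmentation ideal of the group ring of $\langle\chi\rangle$, and put $\lambda=(\chi)-(1)$. Multiplication by $\lambda^{n-1}$ is an isomorphism $I\to I^n$. Hence the elements
$$\theta_j^{(n)}=\big((\chi^j)-(1)\big)\lambda^{n-1},\qquad 1\le j\le p-1,$$
form a $\Z$-basis of $I^n$. An $n$-cubic structure $b$ therefore determines generators $b_*(\xi)$ of $\DD(\xi)$ for all $\xi\in I^n$, by the rules
$$b_*(\theta^{(n)}_j)=b(\chi^j,\chi,\dots,\chi),\qquad b_*(\xi+\xi')=b_*(\xi)\,b_*(\xi').$$
We have $\theta_j^{(n+1)}=\theta_{j+1}^{(n)}-\theta_j^{(n)}-\theta_1^{(n)}$, where $\theta_p^{(n)}=0$. Comparing this with the definition of $\partial$ gives
\begin{equation}\label{restrict}
(\partial b)_*(\xi)=b_*(\xi)\qquad\text{for }\xi\in I^{n+1}.
\end{equation}

\subsection{The invariant $t_{d+1}$}

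Note that $p\lambda^{d+1}=-\sum_j\theta_j^{(d+2)}$ lies in $I^{d+2}$. Choose a basis vector $e$ of $\DD(\lambda^{d+1})\otimes E$ and define $t\in E^\times$ by
\begin{equation}\label{deft}
e^p=t\cdot c_*(p\lambda^{d+1}).
\end{equation}
The class $[t]$ does not depend on $e$. It is the Kummer class of the multiextension $\Theta_{d+1}$ of $\mu_p$ by $\Gm$, evaluated at $(\chi,\dots,\chi)$. For $k=\Q$ this multiextension is the one that defines $t_{d+1}(X/Y)$ in \cite{Pap03}, and $[t]$ corresponds to $t_{d+1}(X/Y)$ under \eqref{kummer}. Conventions about signs, squares and the choice of $\chi$ change this correspondence by a constant in $\Fp^\times$, which affects none of our statements.

\begin{lemma}\label{comparison}
Up to a universal sign, $[t]=2\,\tau([Y_E])$.
\end{lemma}

\begin{proof}
The line $\DD(\lambda^{d+1})$ is the square of $\langle\LL,\dots,\LL\rangle$. The element $c(\chi^j,\chi,\dots,\chi)$ is the square of the multiplicativity isomorphism for $\LL^{\otimes j}\otimes\LL\cong\LL^{\otimes(j+1)}$ in the first variable. So $c_*(p\lambda^{d+1})$ is the square of the trivialization
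$$\langle\LL,\LL,\dots,\LL\rangle^{\otimes p}\cong\langle\LL^{\otimes p},\LL,\dots,\LL\rangle\cong\langle\OO_Y,\LL,\dots,\LL\rangle.$$
Over $E$, write $\LL$ as a difference of effective Cartier divisors in each of the last $d$ variables in turn. By Theorem \ref{ducrot}, the multiplicative functor $\langle-,\LL,\dots,\LL\rangle$ becomes the norm along a zero-cycle representing $c_1(\LL)^d\cap[Y_E]$. The Kummer class of the norm of $\LL$ along this cycle is its image under $\rho$.
\end{proof}

\subsection{The upper bound}

\begin{proposition}\label{upper}
Let $d\ge1$ and $s=\lceil d/(p-1)\rceil$. Every torsor of dimension $d$ over $\OO$ has $\tau(X/Y)\in\Sigma_s^{(d+1)}$.
\end{proposition}

\begin{proof}
By Lemma \ref{taubasic} (2) and Lemma \ref{comparison} it suffices to show, in each factor $E$, that $[t]$ has a representative satisfying the two conditions that define $\Sigma_s$.

Write $d+1=r+(s-1)(p-1)$, so that $2\le r\le p$. The ideal $I$ is a free module of rank one over $\Z[\zeta]$, with $\lambda$ acting as $\zeta-1$. In $\Z[\zeta]$ we have $(\zeta-1)^{p-1}=-p\epsilon$ for a unit $\epsilon\equiv1$ modulo $\zeta-1$. Putting $\xi=(-1)^{s-1}\lambda^r\in I^2$, we get
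$$\lambda^{d+1}=p^{s-1}\xi+\eta\qquad\text{with }\eta\in I^{d+2},$$
and in particular $p^s\xi\in I^{d+2}$. Choose a basis vector $e_1$ of $\DD(\xi)\otimes E$ and define $u\in E^\times$ by
$$e_1^{p^s}=u\cdot c_*(p^s\xi).$$
Taking $e=e_1^{p^{s-1}}c_*(\eta)$ in \eqref{deft} shows that $[t]=[u]$.

Since $c_*(p^s\xi)$ generates the $\OO_E$-module $\DD(\xi)^{\otimes p^s}$, the ideal $(u)$ is the $p^s$-th power of the fractional ideal $e_1\DD(\xi)^{-1}$.

Now let $B$ be the completion of $\OO_E$ at a prime above $p$. Applying Lemma \ref{descent} $d$ times gives a $2$-cubic structure $b$ on $\DD$ over $B$ with $c=\partial^db$. Since $\xi\in I^2$, equation \eqref{restrict} gives $c_*(p^s\xi)=b_*(\xi)^{p^s}$. Hence $u=(e_1/b_*(\xi))^{p^s}$ in $B[1/p]$.
\end{proof}

\section{Weighted Godeaux hypersurfaces}\label{godeaux}

\subsection{The ambient space}

Fix $m\ge1$ and define a graded ring
$$A=\Z\big[y_{j,l}\ \big|\ 0\le j<m,\ l\in\Z/p\big]\Big/\Big(\sum_l y_{j,l}-\prod_l y_{j-1,l}\ \Big|\ 1\le j<m\Big),$$
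with $\deg y_{j,l}=p^j$. It is a polynomial ring, since the relations eliminate the $y_{j,0}$ with $j\ge1$. Let $G$ act by $\sigma y_{j,l}=y_{j,l+1}$. The form
$$\nu=\prod_l y_{m-1,l}$$
is invariant of degree $p^m$. For $m=1$ this is the norm form on the regular representation.

Put $x_{j,a}=\sum_l\zeta^{-al}y_{j,l}$ for $a\in\Fp$. Then
$$\sigma x_{j,a}=\zeta^ax_{j,a},\qquad \gamma_bx_{j,a}=x_{j,ab}.$$
By Fourier inversion $A\otimes\Z[1/p,\zeta]$ is the polynomial ring on the $x_i$ with $i$ in
$$\mathcal I=\{(0,a)\mid a\in\Fp\}\cup\{(j,a)\mid 1\le j<m,\ a\in\Fp^\times\}.$$
From now on \emph{variable} means one of these $x_i$. For $i=(j,a)$ write $w_i=p^j$ and $g_i=a$. The \emph{pure coefficient} $c_i(f)$ of a form $f$ of degree $p^m$ is the coefficient of $x_i^{p^m/w_i}$.

To find the pure coefficients of $\nu$, set all variables except $x=x_{j,a}$ to zero. Then $y_{j,l}=\zeta^{al}x/p$, so $\prod_ly_{j,l}=(x/p)^p$ because $p$ is odd. At each later level all the $y$'s equal $1/p$ times the product of the previous level. Therefore
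\begin{equation}\label{purenu}
c_{(j,a)}(\nu)=p^{-(p+p^2+\dots+p^{m-j})}.
\end{equation}
These numbers are $p$-th powers, and they are units away from $p$.

\begin{lemma}\label{free}
Let $\kappa$ be an algebraically closed field and $f\in A\otimes\kappa$ an invariant form of degree $p^m$. Assume one of the following.
\begin{enumerate}
\item The characteristic of $\kappa$ is not $p$ and all pure coefficients of $f$ are non-zero.
\item The characteristic of $\kappa$ is $p$ and $f=\nu$.
\end{enumerate}
Then $\sigma$ has no fixed point on the hypersurface $f=0$ in $\Proj(A\otimes\kappa)$.
\end{lemma}

\begin{proof}
A fixed point is represented by a non-zero point $P$ of the affine cone on which $\sigma$ acts as a weighted scalar $\mu\in\kappa^\times$.

In case (1) this means $\zeta^{g_i}=\mu^{w_i}$ whenever $x_i(P)\ne0$. Suppose this holds for two different indices $i,i'$ with $w_i\le w_{i'}$. If the weights agree, then $g_i=g_{i'}$, which is impossible. Otherwise $p$ divides $w_{i'}/w_i$, so $\zeta^{g_{i'}}=1$. This is impossible since $w_{i'}>1$. Hence $P$ has only one non-zero coordinate, and $f(P)\neq0$.

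In case (2) the scalar $\mu^p$ fixes $P$. The weights are powers of $p$, so $\mu$ is a $p$-power root of unity, and thus $\mu=1$. It follows that $y_j=y_{j,l}(P)$ does not depend on $l$. The relations give $y_{j-1}^p=py_j=0$ for $1\le j<m$, and $\nu(P)=0$ gives $y_{m-1}^p=0$. Hence $P=0$, a contradiction.
\end{proof}

\subsection{The invariant of a hypersurface}

Let $E$ be a field containing $\Q(\zeta)$ and $f\in A\otimes E$ an invariant form of degree $p^m$. For $K\subset\mathcal I$ let $f_K$ be obtained by setting the variables outside $K$ to zero. Let $X_K$ be the hypersurface $f_K=0$ in the weighted projective space on the variables in $K$.

\begin{definition}
The form $f$ is \emph{non-degenerate} if for every non-empty $K$ the partial derivatives of $f_K$, as a polynomial in the variables in $K$, have no common zero over $\overline E$ except the origin.
\end{definition}

This is a Zariski open condition. It holds for a diagonal form $\sum c_ix_i^{p^m/w_i}$ with all $c_i\ne0$. It implies that all pure coefficients are non-zero, so $G$ acts freely on each $X_K$ by Lemma \ref{free}. It also implies that $X_K$ is reduced, and smooth wherever some variable of weight one is non-zero.

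\begin{proposition}\label{formula}
Let $f$ be non-degenerate and $K\subset\mathcal I$. Assume that the set $J$ of indices of weight one in $K$ has at least two elements. Then
$$\tau([X_K])=\prod_{i\in K\setminus J}g_i^{-1}\cdot\sum_{i\in J}\frac{[c_i(f)]}{\prod_{j\in J\setminus\{i\}}(g_j-g_i)}.$$
\end{proposition}

\begin{proof}
We use induction on $|K|$. The locus in $X_K$ where all variables in $J$ vanish is empty or has codimension $|J|\ge2$. So divisors may be computed on its complement, where $\OO(1)$ is invertible and each variable $x_i$ vanishes to order one along $X_{K\setminus\{i\}}$.

Suppose first that there is an index $i\in K\setminus J$, and choose $j\in J$. The function $x_i/x_j^{w_i}$ has eigenvalue $\zeta^{g_i}$ and divisor $[X_{K\setminus\{i\}}]-w_i[X_{K\setminus\{j\}}]$. Since $p$ divides $w_i$, Lemma \ref{taubasic} gives
$$g_i\,\tau([X_K])=\tau([X_{K\setminus\{i\}}]).$$
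This reduces us to the case $K=J$.

Suppose $|J|\ge3$ and choose $i\neq j$ in $J$. The function $x_i/x_j$ gives
$$(g_i-g_j)\,\tau([X_J])=\tau([X_{J\setminus\{i\}}])-\tau([X_{J\setminus\{j\}}]).$$
The claimed expression satisfies the same recursion. Indeed, passing from $J$ to $J\setminus\{i\}$ multiplies the coefficient of $[c_l(f)]$ by $g_i-g_l$.

Finally let $J=\{i,j\}$ and $z=x_j/x_i$. As $f$ is invariant, $X_J=\Spec E[z]/(q(z^p))$ for a polynomial $q$ with constant term $c_i(f)$ and leading coefficient $c_j(f)$. The function $z$ generates $\LL^{\otimes(g_j-g_i)}$. The norm of $z^p$ from $X_J/G$ to $E$ is $\pm c_i(f)/c_j(f)$. Hence $(g_j-g_i)\,\tau([X_J])=[c_i(f)]-[c_j(f)]$, as claimed.
\end{proof}

\subsection{Integral models}

\begin{proposition}\label{model}
Let $u\in F^\times$ be such that $(u)$ is the $p^m$-th power of an ideal and $u\in(F\otimes\Q_p)^{\times p^m}$. There is a non-degenerate invariant form $f\in A\otimes k$ of degree $p^m$ with the following properties.
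\begin{enumerate}
\item We have $c_{(0,a)}(f)=\gamma_a(u)\,c_{(0,a)}(\nu)$ for $a\ne0$, and $c_i(f)=c_i(\nu)$ for all other $i$.
\item The hypersurface $f=0$ is the generic fiber of a projective flat $G$-scheme $X$ over $\OO$ on which $G$ acts freely.
\end{enumerate}
\end{proposition}

\begin{proof}
For every finite place $v$ of $k$ choose $z_v\in F_v^\times$ as follows. If $v\mid p$, take $z_v^{p^m}=u$. If $v\nmid p$, take $z_v$ such that $u/z_v^{p^m}$ is a unit, with $z_v=1$ if $u$ is already a unit. Let $h_v$ be the graded automorphism of $A\otimes F_v$ that multiplies $x_{0,a}$ by $\gamma_a(z_v)$ for $a\ne0$ and fixes the other variables. It commutes with $G$ and with $\Delta$, so it is a $G$-equivariant automorphism of $A\otimes k_v$. Put
$$R_v=h_v(A\otimes\OO_v)\subset A\otimes k_v.$$
For almost all $v$ we have $h_v=\mathrm{id}$.

Let $f_0$ be the diagonal form with the pure coefficients prescribed in (1). It is invariant under $G$ and $\Delta$, so it lies in $A\otimes k$. The invariant forms satisfying (1) make up the affine space $f_0+V$, where $V$ is the $k$-vector space of invariant forms of degree $p^m$ with vanishing pure coefficients. On $f\in f_0+V$ we impose the conditions
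\begin{equation}\label{localconditions}
f\in R_v\quad\text{for }v\nmid p,\qquad\qquad f\in h_v(\nu)+pR_v\quad\text{for }v\mid p.
\end{equation}

Each condition has a solution in $f_0+V\otimes k_v$. For $v\nmid p$ the form $f_0$ is a solution, since $h_v^{-1}f_0$ is a $\Delta$-invariant diagonal form whose coefficients are units by \eqref{purenu}. For $v\mid p$ the form $h_v(\nu)$ is a solution, since $z_v^{p^m}=u$. So the condition at $v$ confines $f-f_0$ to a coset of an $\OO_v$-lattice in $V\otimes k_v$. For almost all $v$ this coset is the completion of the lattice $V\cap(A\otimes\OO)$. By strong approximation for the additive group, the common solutions form a coset of an $\OO$-lattice of full rank in $V$. They are therefore Zariski dense in $f_0+V$. Since $f_0$ is non-degenerate, we can choose a non-degenerate solution $f$.

Let $R\subset A\otimes k$ be the graded ring of elements that lie in $R_v$ for all $v$. In each degree it is an $\OO$-lattice, and $R\otimes\OO_v=R_v$. The algebra $R$ is generated in degrees at most $p^{m-1}$, because this is true of every $R_v$. Hence $\Proj R$ is a projective $G$-scheme over $\OO$. Let $X$ be the schematic closure in $\Proj R$ of the hypersurface $f=0$ of the generic fiber. It is projective and flat.

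Over $\OO_v$, the isomorphism $h_v\colon A\otimes\OO_v\to R_v$ embeds $X$ equivariantly into the hypersurface $h_v^{-1}f=0$ of $\Proj(A\otimes\OO_v)$. For $v\nmid p$ the pure coefficients of $h_v^{-1}f$ are units. For $v\mid p$ the form $h_v^{-1}f$ reduces to $\nu$ by \eqref{localconditions}. Lemma \ref{free} shows that $\sigma$ has no fixed point on any geometric fiber of $X$. Thus the action is free.
\end{proof}

\section{Realizing unramified extensions}\label{realization}

We need a standard residual intersection argument to pass from cycles to varieties.

\begin{lemma}\label{residual}
Let $W$ be a geometrically integral projective variety over $k$. Let $Z\subset W$ be a reduced closed subscheme of pure dimension $d$, with $1\le d<\dim W$, whose generic points are smooth points of $W$. There is a geometrically integral subvariety $Z'\subset W$ of dimension $d$ with $[Z]+[Z']\in p\CH_d(W)$.
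\end{lemma}

\begin{proof}
Put $e=\dim W-d$ and fix a very ample bundle $\OO(1)$. Let $\mathcal J$ be the ideal sheaf of $Z$, and choose a multiple $N$ of $p$ such that $\mathcal J(N-1)$ is globally generated. The sections of $\mathcal J(N)$ then embed $W\setminus Z$ in a projective space. Take $e$ general sections. By Bertini's theorems (\cite{Jou83}, Th\'eor\`eme 6.3) their common zero scheme in $W\setminus Z$ is geometrically integral of dimension $d$. Let $Z'$ be its closure.

At a generic point of $Z$ the local ring of $W$ is regular of dimension $e$ with maximal ideal $\mathcal J$, so $e$ general sections generate $\mathcal J$ there. The $e$ divisors therefore meet properly, with intersection cycle $[Z]+[Z']$. The class of this cycle is $N^ec_1(\OO(1))^e\cap[W]$.
\end{proof}

\begin{proposition}\label{lower}
Let $d\ge1$ and $m=\lceil(d+1)/(p-1)\rceil$. Every element of $\Sigma_m^{(d+1)}$ is the invariant $\tau$ of a torsor of dimension $d$ over $\OO$ whose base has smooth and geometrically connected generic fiber.
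\end{proposition}

\begin{proof}
Represent the element by some $u$ as in Proposition \ref{model}. Take $f$ and $X$ from that proposition and put $Y=X/G$. Then $X\to Y$ is a torsor of dimension $m(p-1)-1\ge d$. The affine cone over $X_k$ is a hypersurface of dimension at least two which is smooth away from the origin. It is therefore geometrically normal and connected, so $X_k$ and $Y_k$ are geometrically integral.

Write $d+1=r+(m-1)(p-1)$ with $1\le r\le p-1$. For a subset $J\subset\Fp$ with $r+1$ elements, let $Z_J\subset X_F$ be defined by $x_{0,a}=0$ for all $a\notin J$. It has pure dimension $d$. Since $[u]$ lies in the $(d+1)$-th eigenspace and $d+1\equiv r$ modulo $p-1$, equation \eqref{purenu} gives
$$[c_{(0,a)}(f)]=a^r[u]\qquad\text{for all }a\in\Fp.$$
By Wilson's theorem the product of the $g_i$ over the variables of weight greater than one is $(-1)^{m-1}$. Proposition \ref{formula} and Lagrange interpolation now give
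$$\tau([Z_J])=(-1)^{m-1}\sum_{a\in J}\frac{a^r}{\prod_{b\in J\setminus\{a\}}(b-a)}\,[u]=(-1)^{m-1+r}[u].$$

The automorphism $\gamma_b$ permutes the $Z_J$ with $0\in J$. Their reduced union is thus stable under $G$ and $\Delta$, and it descends to a reduced subscheme $Z\subset Y_k$ of pure dimension $d$. Different $Z_J$ have no common component, and there are $\binom{p-1}{r}\equiv(-1)^r$ of them modulo $p$. Hence
$$\tau([Z_F])=(-1)^{m-1}[u].$$
At each generic point of $Z_J$ some variable of weight one is non-zero, so the generic points of $Z$ are smooth points of $Y_k$.

If $r=p-1$, then $Z=Y_k$ and we put $Z'=Z$. Otherwise take $Z'$ from Lemma \ref{residual}. In both cases $Z'$ is geometrically integral and $\tau([Z'_F])=\pm[u]$, with a sign that depends only on $p$ and $d$. Replacing $u$ by $u^{-1}$ from the start if necessary, we may assume that the sign is positive.

Choose a projective resolution of singularities $W\to Z'$ and an embedding $W\subset\mathbb P^n_k$. Let $Y'$ be the schematic closure of the graph of $W\to Y_k$ in $\mathbb P^n_\OO\times Y$. Then $Y'$ is projective and flat with generic fiber $W$, and $X'=X\times_YY'$ is a torsor over $Y'$. Compatibility with pushforward gives $\tau(X'/Y')=[u]$.
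\end{proof}

\begin{proof}[Proof of Theorem \ref{mainB}]
Propositions \ref{lower} and \ref{upper} give
$$\Sigma_m^{(d+1)}\subset T_d\subset\Sigma_s^{(d+1)},\qquad s=\lceil d/(p-1)\rceil.$$
We have $s=m$ unless $p-1$ divides $d$, in which case $s=m-1$. If $p-1$ divides $d$ and $k=\Q$, then $(C/p)^{(-d)}=(C/p)^{(0)}=0$. By \eqref{kummer} both bounds are then zero.
\end{proof}

\section{Torsors over $\Z$}\label{overZ}

In this section $k=\Q$.

\begin{proof}[Proof of Theorem \ref{mainA}]
For $1\le d\le p-2$ we have $m=1$. Theorem \ref{mainB} shows that every element of $\Sigma_1^{(d+1)}$ is of the form $\tau(X/Y)$ with $Y_\Q$ smooth and geometrically connected. By Lemma \ref{comparison}, the class $t_{d+1}(X/Y)$ corresponds under \eqref{kummer} to a fixed non-zero multiple of $\tau(X/Y)$.
\end{proof}

\begin{example}
Let $d\le p-4$ be odd. By the theorems of Herbrand and Ribet (\cite{Was97}, Theorems 6.17 and 6.18), the group $(C/p)^{(-d)}$ is non-zero if and only if $p$ divides the numerator of the Bernoulli number $B_{d+1}$. So this divisibility is equivalent to the existence of a torsor of dimension $d$ over $\Z$ with $t_{d+1}\ne0$. The smallest such $d$ is $11$, with $p=691$.
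\end{example}

To treat large $d$ we use Washington's form of Kummer's lemma. Let $M$ be the maximum of the valuations $v_p(L_p(1,\omega^i))$ for even $i$ with $2\le i\le p-3$, where $\omega$ is the Teichm\"uller character. For $p=3$ put $M=0$.

\begin{theorem}[\cite{Was97}, Theorem 8.22]\label{washington}
The number $M$ is finite, and a unit of $\Z[\zeta]$ which is congruent to a rational integer modulo $p^{M+1}$ is a $p$-th power.
\end{theorem}

\begin{corollary}\label{larged}
Let $p^e$ be the exponent of the $p$-part of $C$. Every torsor over $\Z$ of dimension $d\ge\max(1,(e+M)(p-1))$ has $\tau=0$. If Vandiver's conjecture holds for $p$, the same is true with $e$ replaced by $0$. In particular, for every irregular prime the statement of Conjecture \ref{conj} fails for infinitely many $d\geq p-1$.
\end{corollary}

\begin{proof}
The bound on $d$ gives $m\ge e+M+1$, and we have to show $\Sigma_m=0$. Let $(u)=\mathfrak a^{p^m}$ with $u$ a $p^m$-th power in $\Q_p(\zeta)$. Choose $n$ prime to $p$ such that $\mathfrak a^{np^e}=(w)$ is principal. Then $\epsilon=u^nw^{-p^{m-e}}$ is a unit, and it is a $p^{M+1}$-th power in $\Z_p[\zeta]$. A $p$-th power in $\Z_p[\zeta]$ is congruent to a rational integer modulo $p$, so a $p^{M+1}$-th power is congruent to one modulo $p^{M+1}$. Theorem \ref{washington} gives $n[u]=[\epsilon]=0$.

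If Vandiver's conjecture holds, then by \eqref{kummer} complex conjugation acts trivially on $\Sigma_1$. Thus $[u\bar u]=2[u]$. The class of $\mathfrak a\bar{\mathfrak a}$ has order prime to $p$, so the argument applies to $u\bar u$ with $e=0$.

For the last claim, note that $(C/p)^{(-d)}$ depends only on $d$ modulo $p-1$.
\end{proof}

\begin{example}
Let $p=37$. Vandiver's conjecture holds and the only irregular index is $32$. Moreover $M=1$, which amounts to Kummer's computation that $37^3$ does not divide $B_{37\cdot32}$ (compare \cite{Was97}, Corollary 8.23). The group $(C/37)^{(-d)}$ is non-zero exactly for $d\equiv31$ modulo $36$. Theorem \ref{mainA} realizes the Hilbert class field of $\Q(\zeta_{37})$ in dimension $31$, while Corollary \ref{larged} shows that it is not realized in dimensions $67,103,139,\dots$
\end{example}

\section{Comparison with Galois module classes}

If Vandiver's conjecture holds for $p$, all the reflection maps in Theorem \ref{pappasformula} vanish. The torsors of dimension $11$ for $p=691$ and of dimension $31$ for $p=37$ therefore have $\bar\chi(\OO_X)=0$ and $t_{d+1}(X/Y)\ne0$. So $t_{d+1}$ is not determined by the Galois module class.

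In the other direction, Pappas observes in \cite{Pap03}, Section 1, that Conjecture \ref{conj} has the following consequence. If Vandiver's conjecture fails for $p$, then some torsor over $\Z$ of dimension $d<p-1$ has $\bar\chi(\OO_X)\ne0$. Theorem \ref{mainA} supplies the hypothesis of this deduction.

\appendix

\section{Cubic structures on $\mu_p$ over a local base}\label{appendix}

The method of lowering the order of a cubic structure by trivializing a multiextension is due to Pappas, \cite{Pap03}, Sections 5 and 7. We include a proof of the local statement that we need.

\begin{lemma}\label{descent}
Let $B$ be a complete noetherian local ring of residue characteristic $p$, let $H=\mu_p$ over $B$ and let $n\ge3$. Every $n$-cubic structure $c$ on a line bundle on $H$ is of the form $\partial b$ for an $(n-1)$-cubic structure $b$.
\end{lemma}

\begin{proof}
Every power of $H$ is the spectrum of a complete local ring. We may therefore trivialize the line bundle and regard $c$ as a unit on $H^n$. The Cartier dual of $H$ is the constant group $\Z/p$. This gives the following rigidity statement: a homomorphism $H\to\Gm$ over $H^j$ which is trivial over the identity section of $H^j$ is trivial.

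Put $T=H^{n-2}$. The function $c(x,x',t)$ is a symmetric $2$-cocycle in $x,x'$, so it defines a commutative extension of $H_T$ by $\Gm$. Such an extension splits locally for the flat topology, so its splittings form a $\Z/p$-torsor over $T$. Over the identity section of $T$ we have $c=1$, because $n\ge3$, and there the torsor has a distinguished point. By Hensel's lemma this point extends uniquely over $T$. In other words, there is a unique unit $b$ on $H\times T$ with
\begin{equation}\label{defb}
\frac{b(xx',t)}{b(x,t)\,b(x',t)}=c(x,x',t),\qquad b(x,1)=1.
\end{equation}
Setting $x=x'=1$ gives $b(1,t)=1$. Where one coordinate of $t$ is $1$, the function $b$ is a homomorphism in $x$, so it equals $1$ by rigidity. By uniqueness $b$ is symmetric in the coordinates of $t$.

It remains to show that $b$ is symmetric in its first two variables. Write $t=(y,z)$ with $y\in H$ and consider
$$\epsilon(x)=\frac{b(x,yy',z)}{b(x,y,z)\,b(x,y',z)\,c(y,y',x,z)}.$$
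Equation \eqref{defb} and the symmetry of $c$ and $\partial c$ give
$$\frac{\epsilon(xx')}{\epsilon(x)\,\epsilon(x')}=\frac{\partial c(y,y',x,x',z)}{\partial c(x,x',y,y',z)}=1.$$
So $\epsilon$ is a homomorphism in $x$. It is trivial for $y=y'=1$, and hence $\epsilon=1$ by rigidity. This says that $(x,y,z)\mapsto b(y,x,z)$ also satisfies \eqref{defb}. By uniqueness it equals $b$. Thus $b$ is symmetric, and $\partial b=c$ is symmetric by assumption.
\end{proof}

\end{document}
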